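\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.9in, textwidth=6.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Tam}{\mathrm{Tam}}
\numberwithin{equation}{section}

\begin{document}
\title{Tamagawa products of elliptic curves via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Griffin, Ono and Tsai which expresses the proportions of short Weierstrass elliptic curves over $\Q$ with prescribed Tamagawa product as the coefficients of an explicit Euler product. We compute Tamagawa numbers as $p$-adic volumes, without appealing to Kodaira types or to the output of Tate's algorithm. One calculation, valid for every prime, gives two linear equations, and these determine all of the Euler factors, including those at $2$ and $3$.
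\end{abstract}

\maketitle

\section{Introduction and statement of results}

A singular point on the reduction of an elliptic curve need not lift to a $p$-adic point. For example,
$$
E/\Q:\ \ y^2=x^3+2
$$
has bad reduction at $2$ and $3$, but congruences modulo $4$ and $9$ show that neither singular point lifts. In general, such lifts are measured by the Tamagawa number $c_p:=[E(\Q_p):E_0(\Q_p)]$, where $E_0(\Q_p)$ is the group of points with nonsingular reduction on a minimal model. The {\it Tamagawa product} $\Tam(E):=\prod_p c_p$ is one of the factors in the Birch and Swinnerton-Dyer Conjecture.

Griffin, Ono and Tsai \cite{GOT} found the distribution of $\Tam(E)$ among the curves
$$
E(a_4,a_6):\ \ y^2=x^3+a_4x+a_6,\qquad a_4,a_6\in\Z,\quad \Delta=-16(4a_4^3+27a_6^2)\neq0.
$$
Write $\NN(X)$ for the number of these with $\max\{4|a_4|^3,27a_6^2\}\leq X$, write $\NN_m(X)$ for the number which also have $\Tam(E)=m$, and put
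$$
P_{\Tam}(m):=\lim_{X\to+\infty}\frac{\NN_m(X)}{\NN(X)}.
$$
This note gives a simpler proof of their main result \cite[Theorem 1.1]{GOT}.

\begin{theorem}\label{Main}
The limit $P_{\Tam}(m)$ exists for every $m\geq1$, and
$$
L_{\Tam}(s):=\sum_{m=1}^{\infty}\frac{P_{\Tam}(m)}{m^s}=\prod_{p}D_p(s),
\qquad D_p(s):=\sum_{c=1}^{\infty}\frac{\delta_p(c)}{c^s},
$$
with absolute convergence for all $s$. Here $\delta_p(c)$, the measure of the set of $(a_4,a_6)\in\Z_p^2$ with $c_p=c$, is the rational number given in Lemma~\ref{Values}.
\end{theorem}

\begin{remark}
The values printed in \cite[Lemma 3.1]{GOT} for $\delta_3(1),\delta_3(2),\delta_3(3)$, and for $\delta_p(4)$ when $p\geq5$, are incorrect. They were corrected by Angdinata, Lau, Ono, Swaminathan and Vemulapalli \cite[Remarks 2.2 and 2.3]{ALOSV}. Our proof is independent of both papers, and it produces the corrected values.
\end{remark}

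The formulas for $\delta_p(c)$ are unwieldy, but they have a simple source. Let $u:=1/p$, and define
\begin{gather*}
R_0:=1,\qquad R_1:=2^{-s},\qquad R_2:=\tfrac12+\tfrac12\cdot3^{-s},\qquad
R_3:=\tfrac13+\tfrac12\cdot2^{-s}+\tfrac16\cdot4^{-s},\\
M_p:=\sum_{n=1}^{\infty}(1-u)u^{n-1}\cdot\frac{n^{-s}+\gcd(n,2)^{-s}}{2}.
\end{gather*}
Thus $R_d$ is the mean of $(1+f)^{-s}$, where $f$ counts the fixed points of a random permutation of $d$ letters.

\begin{theorem}\label{Local}
For each prime $p$, let $W_p$ and $C_p$ be the unique solution of
\begin{align}
W_p&=(1-u)(1+uM_p)+u^2C_p,\label{EqW}\\
C_p&=(1-u)\sum_{d=0}^{3}(u^d+u^{7-d})R_d+u^8W_p.\label{EqC}
\end{align}
Then $D_2=C_2$, $D_3=\frac23+\frac13C_3$, and $D_p=W_p$ for $p\geq5$.
\end{theorem}

For comparison, we recall the earlier proofs. In \cite{GOT}, the eleven steps of Tate's algorithm \cite{Tate} are analyzed three times, for $p\geq5$, $p=3$ and $p=2$, each time after a classification of the non-minimal models. Choi, Li, Panidapu and Siegel \cite{CLPS} treat number fields with the same three-way division, and follow non-minimal models by Markov chains. The paper \cite{ALOSV} quotes its local densities from \cite{GOT}. Cremona and Sadek \cite{CS} treat long Weierstrass models uniformly in $p$, by combining Tate's algorithm with a stabilizer for each Kodaira type. Their densities give $W_p$, which differs from $D_p$ at $2$ and $3$.

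Three observations shorten the argument. First, for every $p$, a random short equation has the same Tamagawa statistics as a random long equation subject to a condition on its reduction modulo $p$. Hence $2$ and $3$ need no analysis of their own. Second, $c_p$ is a ratio of volumes, and at a cusp Hensel's lemma turns it into one plus a count of simple roots. Third, minimality never has to be tested at a cusp, because the visibly non-minimal equations that we meet already attain an easy upper bound for the measure of all non-minimal equations.

Several ingredients are borrowed. The volume formula for $c_p$ is due to Tate \cite{Tate}, and the substitutions in Table~\ref{Ladder} are those of his algorithm, although we prove everything that we need about them. Counting smooth points and rescaling at singular ones is the method behind Igusa's stationary phase formula \cite[\S10.2]{Igusa}. Boxes of long equations, the count of singular cubics, and the self-similarity under rescaling are used in \cite{CS}, and Lemma~\ref{Bound} is the easy half of \cite[Proposition 2.1]{CS}. The case $p\geq5$ of Lemma~\ref{Short} is known (see \cite[Proposition 5.2]{GRV}, and \cite{Yao} for function fields). The final sieve is standard (compare \cite[\S3]{CS} and \cite[\S2]{ALOSV}), and we include its proof.

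Section~\ref{Hensel} contains the local calculation, and in Section~\ref{Proofs} we deduce the two theorems.

\section{Hensel's lemma over $\Z_p$}\label{Hensel}

Fix any prime $p$, with valuation $v$, and assume that $\mathrm{Re}(s)\geq0$. By an {\it equation} we mean a polynomial
$$
F=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6,\qquad (a_1,a_2,a_3,a_4,a_6)\in\Z_p^5.
$$
Probabilities refer to Haar measure on $\Z_p^5$. We discard the closed null set where the discriminant $\Delta$ vanishes, and write $c(F)$ for the Tamagawa number of the curve $E:F=0$. The {\it box} $[e_1,e_2,e_3,e_4,e_6]$ is the set of equations with $v(a_k)\geq e_k$ for all $k$. In this section we {\it define} $W_p$ to be the mean of $c(F)^{-s}$ over all equations, and $C_p$ to be its mean over $[1,1,1,1,1]$.

A {\it shift} replaces $F$ by $F(x+r,y+\lambda x+t)$, where $r,\lambda,t\in\Z_p$. The new coefficients are
\begin{equation}\label{Shift}
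\begin{aligned}
a_1'&=a_1+2\lambda,\qquad a_2'=a_2-\lambda a_1+3r-\lambda^2,\qquad a_3'=a_3+ra_1+2t,\\
a_4'&=a_4-\lambda a_3+2ra_2-(t+r\lambda)a_1+3r^2-2\lambda t,\\
a_6'&=a_6+ra_4+r^2a_2+r^3-ta_3-t^2-rta_1.
\end{aligned}
\end{equation}
These formulas are unitriangular, so a fixed shift preserves measure. It also preserves $c(F)$, $\Delta$, and the differential $\omega:=dx/F_y=-dy/F_x$. We require the following textbook facts from \cite{Silverman}.
\begin{itemize}
\item[(a)] The reduction of $F$ is singular exactly when $p\mid\Delta$. Its singular point is then unique and affine, and hence lies in $\F_p^2$ (III.1.4).
\item[(b)] $F$ is non-minimal exactly when some shift of it lies in $\BB:=[1,2,3,4,6]$ (VII.1.3(d)).
\item[(c)] $\omega$ is invariant under the group law (III.5.1). The parameter $z=-x/y$ identifies the kernel of reduction with $p\Z_p$, and $\omega\in(1+z\Z_p[[z]])\,dz$ (IV.1 and VII.2.2).
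\end{itemize}

\subsection{Three preliminary lemmas}

Each of the $p^2$ points of $\F_p^2$ is singular on the reduction of $F$ with probability $u^3$, since at the origin the condition is $p\mid a_3,a_4,a_6$. Given this, the tangent cone $y^2+a_1xy-a_2x^2$ is a random monic quadratic over $\F_p$. It is a square with probability $u$, and otherwise it is equally likely to be split or irreducible. Hence the reduction is
\begin{equation}\label{ModP}
\text{smooth, nodal, or cuspidal with probability}\quad 1-u,\quad u(1-u),\quad u^2,
\end{equation}
respectively, and half of the nodes are split. Moving a cusp to the origin and its tangent to $y=0$ shows that every cuspidal residue class modulo $p$ is a shift of $[1,1,1,1,1]$. So the mean of $c(F)^{-s}$ on each such class is $C_p$.

\begin{lemma}\label{Short}
We have $D_2=C_2$, $D_3=\frac23+\frac13C_3$, and $D_p=W_p$ for $p\geq5$.
\end{lemma}

\begin{proof}
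Fix $a_1,a_2,a_3\in6\Z_p$. The shift with $\lambda=-a_1/2$, $r=-(a_2+\lambda^2)/3$ and $t=-(a_3+ra_1)/2$ is integral, and it puts $F$ in short form. By \eqref{Shift}, the map $(a_4,a_6)\mapsto(a_4',a_6')$ is a measure-preserving bijection of $\Z_p^2$. Hence $D_p$ is the mean of $c(F)^{-s}$ over all equations with $a_1,a_2,a_3\in6\Z_p$.

For $p\geq5$ this is no restriction. For $p\in\{2,3\}$, it says that $F$ is a random lift of a random cubic $y^2=x^3+a_4x+a_6$ over $\F_p$. A singular point $(r,t)$ of such a cubic is a cusp, since its tangent cone $y^2-3rx^2$ is a square. The discriminant $-16(4a_4^3+27a_6^2)$ always vanishes in $\F_2$, and it vanishes in $\F_3$ with probability $1/3$. Smooth reduction gives $c(F)=1$.
\end{proof}

\begin{lemma}\label{Bound}
The non-minimal equations have cuspidal reduction, and they form an open set of measure at most $u^{10}$.
\end{lemma}

\begin{proof}
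By (b), only the bound needs proof. By \eqref{Shift}, the shifts $(r',\lambda',t')\in p^2\Z_p\times p\Z_p\times p^3\Z_p$ preserve $\BB$. Following $(r,\lambda,t)$ by such a shift gives $(r+r',\lambda+\lambda',t+t'+\lambda r')$. So in (b) we may take integers $0\leq r<p^2$, $0\leq\lambda<p$ and $0\leq t<p^3$. There are $p^6$ such shifts, and $\BB$ has measure $u^{16}$.
\end{proof}

By (c), $|\omega|$ is a Haar measure on $E(\Q_p)$, which we call {\it volume}. For $i,j\geq0$, let $V_{i,j}$ be the volume of the set of points in $p^i\Z_p\times p^j\Z_p$. These points correspond to the zeros in $\Z_p^2$ of
\begin{equation}\label{Zoom}
F_{i,j}:=\frac{F(p^ix,p^jy)}{p^{i+j}}
=p^{j-i}y^2+a_1xy+\frac{a_3}{p^i}y-p^{2i-j}x^3-p^{i-j}a_2x^2-\frac{a_4}{p^j}x-\frac{a_6}{p^{i+j}}.
\end{equation}

\begin{lemma}\label{Volume}
The following hold.
\begin{enumerate}
\item If $F_{i,j}$ is integral, then its zeros above any smooth $\F_p$-point of its reduction have volume $1/p$.
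\item If $F$ is minimal, and its reduction is singular at the origin with $1+\chi$ tangent lines defined over $\F_p$, then
$$
c(F)=1+\frac{p}{p-\chi}\,V_{1,1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=F_{i,j}$. The normalization in \eqref{Zoom} ensures that $\omega=dx/G_y=-dy/G_x$ in the new coordinates. Suppose, say, that $G_y$ is nonzero at the given point. By Hensel's lemma, the zeros above it are parametrized by $x$ in a coset of $p\Z_p$, and $|\omega|=|dx|$ on them. This proves (1).

In (2), the smooth points of the projective reduction correspond to the $p-\chi$ non-tangent lines through the origin. Each accounts for volume $1/p$, by (1) with $i=j=0$ and by (c) at infinity. So $E_0(\Q_p)$ has volume $(p-\chi)/p$, while its other $c(F)-1$ cosets have total volume $V_{1,1}$.
\end{proof}

\subsection{Calculation for nodes}

\begin{lemma}\label{Node}
The mean of $c(F)^{-s}$ over the equations with nodal reduction is $M_p$.
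\end{lemma}

\begin{proof}
These equations are minimal by Lemma~\ref{Bound}. Fix the reduction, with its node at the origin, and let $\chi=1$ if the node is split and $\chi=-1$ otherwise. The Hessian determinant $-(a_1^2+4a_2)$ at the origin is a unit. By Hensel's lemma, $F_x=F_y=0$ has a unique solution in $(p\Z_p)^2$, which is continuous in $F$ and independent of $a_6$. Shifting it to the origin gives
$$
F=Q(x,y)-x^3-b,
$$
where the quadratic form $Q$ reduces to the tangent cone, and $b$ is uniformly distributed in $p\Z_p$. Thus $v(b)=n$ with probability $(1-u)u^{n-1}$.

A point with $\min\{v(x),v(y)\}=k\geq1$ can exist only if $2k\leq n$. Such points lie above the nonzero solutions of
$$
F_{k,k}\equiv Q(x,y)-b/p^{2k}\equiv0\pmod p,
$$
and these are smooth because the Hessian is invertible. Modulo $p$, the form $Q$ is equivalent to $xy$ if $\chi=1$, and to the norm form of $\F_{p^2}$ if $\chi=-1$. So there are $(1+\chi)(p-\chi)$ nonzero solutions when $2k<n$, and $p-\chi$ when $2k=n$. Lemma~\ref{Volume} gives
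$$
c(F)=1+(1+\chi)\cdot\#\{k\geq1:2k<n\}+\#\{k:2k=n\},
$$
which is $n$ if $\chi=1$, and $\gcd(n,2)$ if $\chi=-1$. The two signs are equally likely.
\end{proof}

\subsection{Calculation for cusps}

\begin{lemma}\label{Cusp}
The means $W_p$ and $C_p$ satisfy \eqref{EqC}.
\end{lemma}

\begin{proof}
Let $F$ be random in $[1,1,1,1,1]$, and put $V:=V_{1,1}$. If $F$ is minimal, then $c(F)=1+V$ by Lemma~\ref{Volume}. We find $V$ by descending Table~\ref{Ladder}. There $a_{k,m}$ denotes $a_k/p^m$ modulo $p$, and $g$ is the reduction of $\pm F_{i,j}$ (of $-pF_{1,1}$ in the first row), as read off from \eqref{Zoom}. We show inductively that on arrival at a row the current equation is uniformly distributed in the listed box, and that $V=V_{i,j}$ in all rows but the last.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|c|}
\hline
Box & $(i,j)$ & \multicolumn{1}{c|}{$g$} & $d$ & Probability of arrival\\ \hline\hline
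$[1,1,1,1,1]$ & $(1,1)$ & $a_{6,1}$ & $0$ & $1$\\
$[1,1,1,1,2]$ & $(1,1)$ & $a_{4,1}x+a_{6,2}-y^2-a_{3,1}y$ & $1$ & $u$\\
$[1,1,1,2,2]$ & $(1,1)$ & $y^2+a_{3,1}y-a_{6,2}$ & $2$ & $u^2$\\
$[1,1,2,2,3]$ & $(1,2)$ & $x^3+a_{2,1}x^2+a_{4,2}x+a_{6,3}$ & $3$ & $u^3$\\
$[1,2,2,3,4]$ & $(2,2)$ & $y^2+a_{3,2}y-a_{6,4}$ & $2$ & $u^5$\\
$[1,2,3,3,5]$ & $(2,3)$ & $a_{4,3}x+a_{6,5}$ & $1$ & $u^6$\\
$[1,2,3,4,5]$ & $(2,3)$ & $a_{6,5}$ & $0$ & $u^7$\\ \hline
$[1,2,3,4,6]$ & & & & $u^8$\\ \hline
\end{tabular}
\medskip
\caption{The descent at a cusp}\label{Ladder}
\end{table}

\smallskip
\noindent
{\bf Case 1} ($d\leq1$). With probability $1-u$, the first displayed coefficient of $g$ is nonzero. Then $g=0$ has no points if $d=0$, and it has $p$ points, all smooth, if $d=1$. So $V=d$, and we stop. Otherwise the equation lies in the next box.

\smallskip
In the other rows, $g$ is a uniformly random monic polynomial of degree $d$ in one variable. Each simple root in $\F_p$ gives a line of $p$ smooth points, and so it contributes exactly $1$ to $V$. A multiple root is unique, and so it is represented by some $\rho\in\{0,\dots,p-1\}$. We move it to $0$ by the shift $x\to x+p^i\rho$ or $y\to y+p^j\rho$, according to the variable of $g$. It then contributes $V_{i+1,j}$ or $V_{i,j+1}$, respectively. By \eqref{Shift}, this shift maps the box onto itself, so the new equation is uniformly distributed among those in the box with the translated $g$. In particular, if $g$ is the $d$th power of a linear polynomial, then we arrive at the next row.

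\smallskip
\noindent
{\bf Case 2} ($d=2$). The quadratic $g$ is a square with probability $u$. Otherwise we stop, and $V=0$ and $V=2$ are equally likely.

\smallskip
\noindent
{\bf Case 3} ($d=3$). Suppose first that $g$ has a simple root and a double root. After the shift, $V=1+V_{i,j}$ with $(i,j)=(2,2)$, and the equation is uniformly distributed in
\begin{equation}\label{Loop}
[1,1,j,i+1,i+j]\cap\{a_{2,1}\neq0\}.
\end{equation}
For any $i\geq2$ and $j\in\{i,i+1\}$, the reduction of $\pm F_{i,j}$ on this set is
$$
y^2+a_{3,i}y-a_{6,2i}\quad(j=i),\qquad\text{or}\qquad a_{2,1}x^2+a_{4,i+1}x+a_{6,2i+1}\quad(j=i+1).
$$
Up to a unit this is a random monic quadratic, and the corresponding shift preserves \eqref{Loop}. So we repeat Case~2. A double root returns us to \eqref{Loop} with the next pair in the sequence $(2,2),(2,3),(3,3),(3,4),\dots$. Almost surely a separable quadratic appears, and we stop with $V=1$ or $V=3$, each with probability $1/2$.

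Now $p$ of the $p^3$ monic cubics are cubes, and $2\binom p2$ are of the kind just treated. The separable ones with $0$, $1$ and $3$ roots in $\F_p$ number $(p^3-p)/3$, $p\binom p2$ and $\binom p3$. So we pass to the next row with probability $u^2$, and otherwise $V=0,1,3$ occur in the proportions
$$
\frac{p^3-p}{3}\ :\ p\binom p2+\binom p2\ :\ \binom p3+\binom p2\quad=\quad\frac13:\frac12:\frac16.
$$

\smallskip
The three cases give the last column of the table. They also show that, given that we stop in a row of degree $d$, the mean of $(1+V)^{-s}$ is $R_d$. For each $d$, the probability of such a stop is $(1-u)(u^d+u^{7-d})$.

The equations that reach the last row $\BB$ are non-minimal. Taken over all cuspidal residue classes, they have measure $u^2\cdot u^8$, which exhausts the bound in Lemma~\ref{Bound}. So the non-minimal equations that stop earlier form a null set. This set is open, since a stop is determined by finitely many digits of the $a_k$, and hence it is empty. Therefore $c(F)=1+V$ whenever we stop. Finally, if $F$ is uniformly distributed in $\BB$, then $p^{-6}F(p^2x,p^3y)$ is uniformly distributed among all equations, and it defines the same curve. This accounts for the term $u^8W_p$.
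\end{proof}

We record two further facts for the passage to $\Q$.

\begin{lemma}\label{Constant}
The function $c(F)$ is locally constant on $\{\Delta\neq0\}$. If $c(F)>1$, then $p^2\mid\Delta$.
\end{lemma}

\begin{proof}
The standard formulas \cite[III.1]{Silverman} show that $\Delta$ lies in the ideal $(a_3^2,a_3a_4,a_4^2,a_6)$. Hence $p^{2i}\mid\Delta$ on \eqref{Loop}. Moreover, each rescaling from $\BB$ divides $\Delta$ by $p^{12}$. So if $\Delta\neq0$, the calculations above determine $c(F)$ in finitely many steps, from finitely many digits of the $a_k$.

If $c(F)>1$, then a minimal equation for the curve has a point with singular reduction. Shifting this point to the origin gives $a_6=0$ and $p\mid a_3,a_4$. So $p^2$ divides the minimal discriminant, which divides $\Delta$.
\end{proof}

\section{Proofs}\label{Proofs}

\subsection{Local densities and the proof of Theorem~\ref{Local}}

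\begin{proof}[Proof of Theorem~\ref{Local}]
The means $W_p$ and $C_p$ satisfy \eqref{EqW} by \eqref{ModP} and Lemma~\ref{Node}, and they satisfy \eqref{EqC} by Lemma~\ref{Cusp}. This system has determinant $1-u^{10}\neq0$. Now apply Lemma~\ref{Short}.
\end{proof}

\begin{lemma}\label{Values}
Let $N_p:=(p^{10}-1)/(p-1)=(p+1)(p^8+p^6+p^4+p^2+1)$. For $p\geq5$, we have
\begin{gather*}
\delta_p(1)=1-\frac{p(6p^7+9p^6+9p^5+7p^4+8p^3+7p^2+9p+6)}{6(p+1)N_p},\\
\delta_p(2)=\frac{p(2p^7+2p^6+p^5+p^4+2p^3+p^2+2p+2)}{2(p+1)N_p},\\
\delta_p(3)=\frac{p^2(p^4+1)}{2N_p},\qquad
\delta_p(4)=\frac{p^3(3p^2-2p+1)}{6N_p},\qquad
\delta_p(c)=\frac{p^8(p-1)}{2p^cN_p}\quad(c\geq5).
\end{gather*}
For $p=2$ and $p=3$, the values are as follows.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c||c|c|c|c|c|}
\hline
c&1&2&3&4&\geq5\\ \hline
\delta_2(c)&\frac{241}{396}&\frac{7495}{24552}&\frac{1153}{16368}&\frac{171}{10912}&\frac{1}{2^{c+1}\cdot1023}\\ \hline
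\delta_3(c)&\frac{1924841}{2125728}&\frac{509345}{6377184}&\frac{30619}{2391444}&\frac{1193}{652212}&\frac{1}{3^{c+1}\cdot29524}\\ \hline
\end{array}
$$
\end{lemma}

\begin{proof}
Substituting \eqref{EqC} into \eqref{EqW} gives
$$
N_pW_p=p^9+p^8M_p+(p^7+1)R_0+(p^6+p)R_1+(p^5+p^2)R_2+(p^4+p^3)R_3,
$$
and summing geometric series gives
$$
M_p=\frac{2p^2-1}{2p(p+1)}\left(1+\frac{2^{-s}}{p}\right)+\sum_{c\geq3}\frac{p-1}{2p^c}\,c^{-s}.
$$
Comparing coefficients shows that the five displayed formulas are the coefficients of $W_p$, for every $p$. For $p\geq5$ we have $D_p=W_p$. For the other two primes, Theorem~\ref{Local} and \eqref{EqW} give
$$
D_2=4W_2-2-M_2\qquad\text{and}\qquad D_3=3W_3-\tfrac43-\tfrac23M_3,
$$
and the table follows on inserting $N_2=1023$ and $N_3=29524$. For instance, $\delta_2(3)=\frac{136}{1023}-\frac1{16}$ and $\delta_3(3)=\frac{1107}{29524}-\frac2{81}$.
\end{proof}

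\subsection{Proof of Theorem~\ref{Main}}

We are counting pairs with $|a_4|\leq A:=(X/4)^{1/3}$ and $|a_6|\leq B:=(X/27)^{1/2}$. Only $O(A)$ of them have $\Delta=0$, so $\NN(X)\sim4AB$.

Fix $Y\geq3$. By the Chinese Remainder Theorem, these pairs become equidistributed in $\prod_{p\leq Y}\Z_p^2$ as $X\to+\infty$. By Lemma~\ref{Constant}, the subset on which $\prod_{p\leq Y}c_p=m$ has boundary of measure zero. So the proportion of pairs in this subset tends to its measure, which is the coefficient $P_Y(m)$ of $m^{-s}$ in $\prod_{p\leq Y}D_p(s)$.

If $\Tam(E)\neq\prod_{p\leq Y}c_p$, then by Lemma~\ref{Constant} there is a prime $p>Y$ with $p^2\mid4a_4^3+27a_6^2$. As $\Delta\neq0$, we have $p\leq\sqrt{2X}$. For each $a_4$ prime to $p$, this condition confines $a_6$ to at most two classes modulo $p^2$. If $p\mid a_4$, it forces $p\mid a_6$. Hence $p$ accounts for at most
$$
2(2A+1)\left(\frac{2B}{p^2}+1\right)+\left(\frac{2A}{p}+1\right)\left(\frac{2B}{p}+1\right)\ll\frac{AB}{p^2}+A+\frac Bp
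$$
pairs. Summing over $Y<p\leq\sqrt{2X}$, we find that the proportion of exceptional pairs is
$$
\ll\frac1Y+\frac{\pi(\sqrt{2X})}{B}+\frac{\log X}{A}=\frac1Y+o(1),
$$
because the primes have density zero. So the upper and lower limits of $\NN_m(X)/\NN(X)$ are both $P_Y(m)+O(1/Y)$. Letting $Y\to+\infty$ shows that $P_{\Tam}(m)$ exists and equals $\lim_Y P_Y(m)$.

Finally, Lemma~\ref{Values} gives $\sum_{c\geq2}\delta_p(c)c^{\sigma}=O_\sigma(p^{-2})$ for every real $\sigma$. Therefore $\prod_pD_p(s)$ expands, for every $s$, into an absolutely convergent Dirichlet series, and its $m$th coefficient is $\lim_YP_Y(m)=P_{\Tam}(m)$. \qed

\end{document}
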